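\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\tn}{\dot{\tau}}
\newcommand{\sn}{\dot{\sigma}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title[Ground model copies of countable structures]
{Ground model copies of countable structures: a short proof of the
$\aleph_2$ criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a forcing notion, and consider $P$-names for countable structures
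whose interpretations by mutually generic filters are always isomorphic.
Kaplan and Shelah, and independently Knight, Montalb\'an and Schweber, proved
that all such names are represented by ground model structures iff $P$ does
not collapse $\aleph_2$ to $\aleph_0$. We give a short proof of both
directions, using neither Scott analysis nor the Laskowski--Shelah theorem.
Orbits are named by forcing conditions, and the counterexample is a labelled
complete graph subject to one rule about triangles.
\end{abstract}

\maketitle

\section{The isomorphism property and good forcing notions}

The subject of this note is a question of Zapletal, which we state in the
terminology of Kaplan and Shelah \cite{KS}. For a forcing notion $P$ in the
ground model $\V$ and a $P$-name $\sn$, write $\sn_1,\sn_2$ for the
$P\times P$-names that evaluate $\sn$ by the left and the right generic filter.

\begin{defn}
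Let $L\in\V$ be a language which $P$ forces to be countable, and let $\tn$ be
a $P$-name for an $L$-structure on $\omega$. The triple $(P,L,\tn)$ has the
\emph{isomorphism property} if $P\times P\forces\tn_1\cong\tn_2$.
\end{defn}

\begin{itemize}
\item[($\star$)] Given such a triple, is there an $L$-structure $M\in\V$,
possibly uncountable in $\V$, with $P\forces\tn\cong\check M$?
\end{itemize}

One calls $P$ \emph{good} if the answer is positive for all $L$ and $\tn$. We
reprove the main theorem of \cite{KS}, which was found independently, in a
slightly different setting, by Knight, Montalb\'an and Schweber \cite{KMS}.

\begin{thm}\label{thm:main}
The good forcing notions are exactly those that do not collapse $\aleph_2$ to
$\aleph_0$.
\end{thm}

Two conventions will be in force.

$\ast$ ``$P$ collapses $\aleph_2$ to $\aleph_0$'' means that every condition
forces $\omega_2^{\V}$ to be countable.

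$\ast$ Languages consist of relation symbols of positive arity, and the empty
structure is allowed. Nothing is lost: $0$-ary relations can be replaced by
unary ones, and functions and constants by their graphs, since being the graph
of a function is absolute and preserved by isomorphisms.

The proofs in \cite{KS} and \cite{KMS} have two substantial ingredients. For
the positive direction they carry out the Scott analysis of $\tn$ and show
that the resulting infinitary formulas lie in $\V$. For the negative direction
they rely on Laskowski and Shelah's construction \cite{LS} of a theory with
dense isolated types and no atomic model. We replace the first ingredient by a
single non-recursive definition (Proposition \ref{prop:expansion}), and the
second by an example that is checked in two short paragraphs (Example
\ref{exa:graphs}). The only results quoted without proof are the product lemma
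and Mostowski's absoluteness theorem. Remark \ref{rem:credit} explains which
ideas come from earlier work.

Section \ref{sec:prelim} collects standard material. Section
\ref{sec:translation} reduces ($\star$) to finding a limit for an amalgamation
class in $\V$. Section \ref{sec:limits} shows that classes of size at most
$\aleph_1$ have limits and that a class of size $\aleph_2$ need not. The two
halves of Theorem \ref{thm:main} are Corollaries \ref{cor:positive} and
\ref{cor:negative}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Product forcing and absoluteness}

As usual, talk of generic filters over $\V$ abbreviates statements about the
forcing relation.

\begin{fact}\label{fact:product}
\cite[Lemma 15.9]{Jech} The filter $G_1\times G_2$ is $P\times P$-generic over
$\V$ iff $G_1$ is $P$-generic over $\V$ and $G_2$ is $P$-generic over
$\V[G_1]$.
\end{fact}

\begin{fact}\label{fact:absolute}
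\cite[Theorem 25.4]{Jech} $\Sigma^1_1$ statements are absolute between
transitive models $W\subseteq W'$ of ZFC containing their parameters. In
particular, if $L$ is countable in $W$, $M,N\in W$ are $L$-structures on
$\omega$, and $\bar a,\bar b\in\omega^n$, then $(M,\bar a)\cong(N,\bar b)$
holds in $W$ iff it holds in $W'$.
\end{fact}

The next lemma goes back to Solovay \cite{Sol}.

\begin{lem}\label{lem:solovay}
If $P\times P\forces\sn_1=\sn_2$, then $P\forces\sn=\check x$ for some
$x\in\V$.
\end{lem}

\begin{proof}
Let $G_1\times G_2$ be generic. We show by induction on rank that every
$x\in\V[G_1]\cap\V[G_2]$ is in $\V$. By induction, $x\subseteq\V_\alpha$ for
some $\alpha$. Write $x=\dot\mu[G_1]=\dot\nu[G_2]$, and let
$(p,q)\in G_1\times G_2$ force $\dot\mu_1=\dot\nu_2$. If $y\in x$, then some
$q'\le q$ forces $\check y\in\dot\nu$, so
$(p,q')\forces\check y\in\dot\mu_1$, and so $p\forces\check y\in\dot\mu$.
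Hence $x=\{y\in\V_\alpha\mid p\forces\check y\in\dot\mu\}\in\V$.

It follows that densely many conditions force $\sn$ to equal a particular
element of $\V$. They all give the same element: if $p\forces\sn=\check x$ and
$q\forces\sn=\check y$, then $(p,q)\forces\check x=\check y$.
\end{proof}

\subsection{Ages and limits}

We use Fra\"iss\'e's notions (see \cite[Section 7.1]{Hod}) with no bound on
the size of the language or of the class.

\begin{defn}
The \emph{age} of a structure $M$ is the set of structures that embed in $M$
and whose universe is a natural number. Let $\K$ be a nonempty set of
structures in one language, each having a natural number as its universe.
\begin{itemize}
\item A \emph{$\K$-structure} is a structure whose age is contained in $\K$.
\item $\K$ is an \emph{amalgamation class} if its members are $\K$-structures,
and for all embeddings $f:A\to B$, $g:A\to C$ between members of $\K$ there
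are $D\in\K$ and embeddings $f':B\to D$, $g':C\to D$ with $f'f=g'g$.
\item A \emph{limit} of $\K$ is a $\K$-structure $N$ such that for each
$B\in\K$, every embedding of a (possibly empty) substructure of $B$ into $N$
extends to an embedding of $B$ into $N$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:basic}
The following three observations are standard.
\begin{enumerate}
\item These notions are absolute between transitive models of ZFC containing
the objects in question, as they refer only to members of $\K$ and to finite
maps.
\item Two countable limits $N,N'$ of $\K$ are isomorphic. Indeed, every finite
substructure of either one is a copy of a member of $\K$. So a finite partial
isomorphism between them extends to any given point on either side, and we can
go back and forth.
\item Suppose that $M$ is \emph{ultrahomogeneous}, that is, isomorphisms
between finite substructures extend to automorphisms. Then $M$ is clearly a
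limit of its age. Its age is also an amalgamation class: given $f$ and $g$ as
above, choose an embedding $g':C\to M$, extend $g'gf^{-1}$ to an embedding
$f':B\to M$, and take a copy of the substructure $f'[B]\cup g'[C]$ for $D$.
\end{enumerate}
\end{rem}

\section{Translating the question to amalgamation classes}
\label{sec:translation}

To make $\tn$ ultrahomogeneous we need symbols in $\V$ for its orbits. We
describe the orbit of a tuple by a condition that says where an isomorphism
sends this tuple in a \emph{second} generic copy of the structure.

\begin{prop}\label{prop:expansion}
Let $(P,L,\tn)$ have the isomorphism property. There are a language
$L^*\supseteq L$ in $\V$ and a $P$-name $\tn^*$ for an ultrahomogeneous
$L^*$-expansion of $\tn$ such that $P\times P\forces\tn^*_1\cong\tn^*_2$.
\end{prop}

\begin{proof}
Form $L^*$ by adding an $n$-ary symbol $R_{q,\bar b}$ for every $q\in P$,
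$n\ge1$ and $\bar b\in\omega^n$. Let $W$ be a generic extension of $\V$ in
which $L$ is countable, and let $M\in W$ be an $L$-structure on $\omega$.
Working in $W$, expand $M$ to $M^*$ by
\[
M^*\models R_{q,\bar b}(\bar a)
\quad\Longleftrightarrow\quad
q\forces_P(\check M,\bar a)\cong(\tn,\bar b).
\]
Here the forcing is over $W$, and $\tn$ is evaluated by the new generic
filter. This operation has two properties.
\begin{enumerate}
\item[(a)] In $W$, every isomorphism $M\to N$ is an isomorphism $M^*\to N^*$.
\item[(b)] Computing $M^*$ in a generic extension $W'$ of $W$ gives the same
structure.
\end{enumerate}
Property (a) holds because the right-hand side depends only on the isomorphism
type of $(M,\bar a)$. For (b), let $\varphi$ be the statement
$(\check M,\bar a)\cong(\tn,\bar b)$. A filter $H$ that is $P$-generic over
$W'$ is also generic over $W$, and $W[H]$ and $W'[H]$ agree on $\varphi$ by
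Fact \ref{fact:absolute}. So if $q$ forces $\varphi$ over $W$, it does so over
$W'$. If it does not, then some $q'\le q$ forces $\neg\varphi$ over $W$, hence
over $W'$, and $q$ does not force $\varphi$ over $W'$.

Let $\tn^*$ name the expansion of $\tn$ obtained in this way. If
$G_1\times G_2$ is generic, then by (b) both $\tn^*[G_1]$ and $\tn^*[G_2]$ may
be computed in $\V[G_1\times G_2]$, where they are isomorphic by (a).

It remains to check ultrahomogeneity. Work in $\V[G]$ with $M=\tn[G]$, and let
$\bar a\mapsto\bar a'$ be an isomorphism between nonempty finite substructures
of $M^*$. By Fact \ref{fact:product} and the isomorphism property, $P$ forces
$\check M\cong\tn$ over $\V[G]$. Some $q\in P$ therefore forces that an
isomorphism sends $\bar a$ to a particular tuple $\bar b$. Then
$R_{q,\bar b}(\bar a)$ holds, and hence so does $R_{q,\bar b}(\bar a')$. If
$H\ni q$ is generic over $\V[G]$, then in $\V[G][H]$
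\[
(M,\bar a)\cong(\tn[H],\bar b)\cong(M,\bar a').
\]
By Fact \ref{fact:absolute}, an automorphism of $M$ sending $\bar a$ to
$\bar a'$ exists already in $\V[G]$. By (a) it is an automorphism of $M^*$.
\end{proof}

The language $L^*$ may be uncountable in $\V[G]$. This is harmless: Fact
\ref{fact:absolute} is applied only to $L$-structures, and from now on only
the size of the age matters.

\begin{cor}\label{cor:translation}
In the situation of Proposition \ref{prop:expansion}, there is an amalgamation
class $\K\in\V$ such that $P\forces$ ``$\check\K$ is countable and $\tn^*$ is
a limit of $\check\K$''.
\end{cor}

\begin{proof}
Isomorphic structures have equal ages, so Lemma \ref{lem:solovay} gives
$\K\in\V$ which is forced to be the age of $\tn^*$. It is countable in the
extension, since each of its members is determined by a finite tuple from
$\omega$. The rest follows from Remark \ref{rem:basic} (3) and (1).
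\end{proof}

\section{On the existence of limits}\label{sec:limits}

\subsection{Classes of size at most $\aleph_1$}

The countable case of the next proposition is Fra\"iss\'e's theorem, and the
case of $\aleph_1$ appears in \cite[Section 3.2]{KMS}. We include the usual
argument, which covers both.

\begin{prop}\label{prop:aleph1}
Let $\K$ be an amalgamation class and $\lambda=|\K|+\aleph_0$. If
$\lambda\le\aleph_1$, then $\K$ has a limit of size at most $\lambda$.
\end{prop}

\begin{proof}
Let $A$ be a $\K$-structure of size $<\lambda$, let $B\in\K$, and let $f$
embed a substructure of $B$ into $A$. We first show that $f$ extends to an
embedding of $B$ into some $\K$-structure $A'\supseteq A$ of size $<\lambda$.

For finite $A$ this is amalgamation. Otherwise $\lambda=\aleph_1$, and $A$ is
the union of finite substructures $A_0\subseteq A_1\subseteq\cdots$, where
$A_0$ is the range of $f$. Put $B_0=B$ and $e_0=f^{-1}:A_0\to B_0$. Given an
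embedding $e_n:A_n\to B_n$, amalgamation yields a finite $\K$-structure
$B_{n+1}\supseteq B_n$ and an embedding $e_{n+1}:A_{n+1}\to B_{n+1}$ extending
$e_n$. Let $A'=\bigcup_nB_n$, and identify $A$ with its image under
$\bigcup_ne_n$. The inclusion of $B$ in $A'$ then extends $f$.

Now let $\langle(C_i,f_i)\mid i<\lambda\rangle$ list, each cofinally often,
the pairs consisting of a member of $\K$ and a partial map from it to
$\lambda$. Build an increasing chain of $\K$-structures $N_i$, $i<\lambda$,
whose universes are subsets of $\lambda$ of size $<\lambda$. Start with the
empty structure and take unions at limit stages. If $f_i$ embeds a
substructure of $C_i$ into $N_i$, choose $N_{i+1}$ as above so that $f_i$
extends to an embedding of $C_i$. Otherwise let $N_{i+1}=N_i$. Every finite
subset of $N=\bigcup_iN_i$ lies in some $N_i$, so $N$ is a limit of $\K$.
\end{proof}

\begin{cor}\label{cor:positive}
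Every forcing notion that does not collapse $\aleph_2$ to $\aleph_0$ is good.
\end{cor}

\begin{proof}
Let $P$ be such a forcing notion, let $(P,L,\tn)$ have the isomorphism
property, and take $\K$ from Corollary \ref{cor:translation}. As $P$ forces
$\K$ to be countable, $|\K|\le\aleph_1$ in $\V$. By Proposition
\ref{prop:aleph1}, $\K$ has a limit $N\in\V$ of size at most $|\K|+\aleph_0$.
For every generic $G$, both $N$ and $\tn^*[G]$ are countable limits of $\K$ in
$\V[G]$, so they are isomorphic there by Remark \ref{rem:basic}. The
$L$-reduct of $N$ is as required.
\end{proof}

\subsection{An example of a class of size $\aleph_2$ without a limit}

\begin{example}\label{exa:graphs}
Let $\kappa=\omega_2^{\V}$. A \emph{labelled graph} is a set $X$ with maps
$\ell:X\to\kappa$ and $F:[X]^2\to[\kappa]^{<\omega}$ such that:
\begin{itemize}
\item[($\triangle$)] any three distinct points can be listed as $x,y,z$ so
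that $\ell(z)\in F\{x,y\}$.
\end{itemize}
In words, each vertex has a label, each edge has a finite set of labels, and
in every triangle some edge carries the label of the opposite vertex.

We view labelled graphs as structures for the language $L_\triangle$ that has
a unary predicate ``$\ell(x)=\alpha$'' for each $\alpha<\kappa$ and a binary
predicate ``$F\{x,y\}=s$'' for each finite $s\subseteq\kappa$. Let
$\K_\triangle$ be the set of labelled graphs whose universe is a natural
number. Both $L_\triangle$ and $\K_\triangle$ have size $\aleph_2$ in $\V$.
The $\K_\triangle$-structures are exactly the labelled graphs, because the
definition involves at most three points at a time.
\end{example}

\begin{claim}\label{claim:amalgam}
$\K_\triangle$ is an amalgamation class.
\end{claim}

\begin{proof}
After renaming points, we are given finite labelled graphs $B$ and $C$ that
agree on $A=B\cap C$. Extend them to $B\cup C$ by letting $F\{b,c\}$ be the
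set of all vertex labels of $B\cup C$, whenever $b\in B\setminus A$ and
$c\in C\setminus A$. A triangle lying in neither $B$ nor $C$ has such an edge
$\{b,c\}$, and this edge witnesses ($\triangle$).
\end{proof}

\begin{claim}\label{claim:nolimit}
$\K_\triangle$ has no limit in $\V$.
\end{claim}

\begin{proof}
Work in $\V$. A limit embeds every one-point labelled graph. Choosing one
vertex with each label, we obtain a labelled graph on $\omega_2$ in which
$\ell$ is the identity. Now choose, in this order,
\begin{align*}
\gamma&\in\omega_2\setminus\omega_1
  &&\text{outside }\textstyle\bigcup_{\xi<\eta<\omega_1}F\{\xi,\eta\},\\
\beta&\in\omega_1\setminus\omega
  &&\text{outside }\textstyle\bigcup_{m<\omega}F\{m,\gamma\},\\
n&\in\omega
  &&\text{outside }F\{\beta,\gamma\}.
\end{align*}
This is possible, since the three excluded sets are respectively of size at
most $\aleph_1$, countable, and finite. The triangle $\{n,\beta,\gamma\}$
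violates ($\triangle$).
\end{proof}

\begin{cor}\label{cor:negative}
No forcing notion that collapses $\aleph_2$ to $\aleph_0$ is good.
\end{cor}

\begin{proof}
Such a forcing notion $P$ makes $L_\triangle$ and $\K_\triangle$ countable,
and $\K_\triangle$ remains an amalgamation class by Claim \ref{claim:amalgam}
and Remark \ref{rem:basic} (1). By Proposition \ref{prop:aleph1}, applied in
the extension, $\K_\triangle$ has a countable limit there. This limit is
infinite because every label occurs in it. Let $\tn$ name such a limit with
universe $\omega$.

In $\V[G_1\times G_2]$ both $\tn[G_1]$ and $\tn[G_2]$ are countable limits of
$\K_\triangle$, so $(P,L_\triangle,\tn)$ has the isomorphism property by
Remark \ref{rem:basic}. If $M\in\V$ and $P\forces\tn\cong\check M$, then $M$
is a limit of $\K_\triangle$ in the extension, hence in $\V$. This contradicts
Claim \ref{claim:nolimit}.
\end{proof}

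This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
A finite language suffices in Corollary \ref{cor:negative}. Adjoin to the
limit two sorts marked by unary predicates, $(\kappa,<)$ and
$[\kappa]^{<\omega}$, with membership between them, and replace $L_\triangle$
by the graphs of $\ell$ and $F$. Isomorphisms of limits extend by the
identity, so the isomorphism property persists. In a ground model copy, the
ordered sort would be a well-order of type $\kappa$. The identification of
the two new sorts with $\kappa$ and $[\kappa]^{<\omega}$ would therefore lie
in $\V$, and would give a limit of $\K_\triangle$ in $\V$.
\end{rem}

\begin{rem}\label{rem:credit}
The closest earlier proof is that of Knight, Montalb\'an and Schweber
\cite[Section 3]{KMS}, and the plan of the positive direction is theirs: pass
to a homogeneous expansion, put its age in $\V$ by Solovay's lemma, and build
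a limit of size at most $\aleph_1$. Their expansion comes from a transfinite
hierarchy of fragments of $L_{\infty,\omega}$, which Proposition
\ref{prop:expansion} makes unnecessary. Kaplan and Shelah \cite{KS} instead
turn a Scott sentence into a complete first order theory and look for an
atomic model; this is also the route described in Shani's recent survey
\cite[Section 3.1]{Sha}. For atomic models, the argument of Proposition
\ref{prop:aleph1} is due independently to Knight \cite{Kni}, Kueker \cite{Kue}
and Shelah \cite[Chapter IV, Theorem 5.5]{She}. Using conditions to control an
isomorphism between two generic copies is familiar from the theory of pinned
equivalence relations, for instance from Hjorth's theorem on CLI groups (see
\cite[Theorem 1.17]{Sha}).

In the negative direction, the three choices in Claim \ref{claim:nolimit} are
the classical free set argument of Kuratowski and Sierpi\'nski (see
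\cite{Kur}). Forbidding independent triples in an amalgamation class is the
idea of Laskowski and Shelah \cite{LS}, developed by Baldwin, Koerwien and
Laskowski \cite{BKL}, and Claim \ref{claim:amalgam} adapts their device of
letting a new pair generate everything. In those constructions a pair
determines finitely many \emph{points}, by means of function symbols, and a
further sort of indiscernibles is built so that $\aleph_2$ constants can be
attached. This gives a countable theory with properties that Theorem
\ref{thm:main} does not require. In Example \ref{exa:graphs} a pair determines
finitely many \emph{labels}, so the language is binary and relational, and
neither a closure operation nor indiscernibles are needed.
\end{rem}

\end{document}
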